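\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{axiom}[2]{\par\medskip\noindent\textbf{Axiom #1} (#2)\textbf{.}\ \ignorespaces}{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Axioms for the Virtual Utility Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1984, Myerson extended the Shapley value to games with private information and non-transferable utility. He derived this value from axioms for two-person bargaining with a fixed disagreement outcome. For games with coalitions or threats, it has rested on a formula. We supply the axioms. Without externalities, the value is the smallest solution that satisfies extension, random dictatorship, and additivity at smooth allocations. One more axiom, balanced threats, covers all finite games. None of the axioms mentions virtual utility. We apply the results to two-person bargaining, signaling, and games with complete information.
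\end{abstract}

\section{Introduction}

A basic question in game theory is how players should share the gains from cooperation when each of them knows something that the others do not. Under complete information, the standard answers are backed by axioms. This is true of the bargaining solution of Nash (1950), of the value of Shapley (1953), and of its extension to non-transferable utility (Shapley, 1969; Aumann, 1985). Under private information, an agreement must give the players a reason to reveal what they know. It must also balance the interests of the different types of one player. Myerson (1984b) proposes a solution that does both and that reduces to the classical solutions when information is complete. We call it the \textit{virtual utility value}. It replaces payoffs by virtual utilities, which are built from the shadow prices of the incentive constraints, and then applies Shapley's formula in every state.

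Several steps of this construction call for a justification. Every coalition is treated as if it could transfer virtual utility. Every coalition uses the shadow prices of the grand coalition. Moreover, its threats need not be incentive compatible. Myerson (1984a) gives axioms for two players with a fixed disagreement outcome, where the questions about smaller coalitions do not arise. To our knowledge, the general solution has not been axiomatized since. We do so for any number of players, with or without externalities between coalitions.

Myerson's two main axioms, \textit{extension} and \textit{random dictatorship}, say nothing about how the contributions of different coalitions combine. Under complete information, this is the task of Aumann's \textit{conditional additivity}. It says that the solutions of two separate issues add up to a solution of the combined problem, provided that the sum is efficient. To see its limits, consider two partners. The first issue is a project that pays $(2,1)$, and they agree to carry it out. The second issue is whether one should pay money to the other, and they agree on $(0,0)$. The sum $(2,1)$ is efficient. Yet if both issues are on the table, the natural outcome is $(1.5,1.5)$. The first issue fixes no rate of exchange between the partners, whereas the second does. Aumann excludes such cases by assuming that feasible sets are smooth. We cannot do the same, because Myerson's games are finite. In addition, under private information the relevant rates include the prices of incentive constraints, and these are not slopes of the feasible set.

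We therefore define smoothness differently. A set of new options is \textit{useless} if the current allocation remains efficient once the options are available. An allocation is \textit{smooth} if two useless sets are also useless together. In the example, $(2,1)$ is not smooth in the first issue. An option to exchange one unit of the first partner's payoff for two units of the second's is useless, and so is the mirror image of this option, but together they benefit both partners. We require additivity only at smooth allocations. When coalitions exert no externalities, the virtual utility value is the smallest solution that satisfies this axiom, extension, and random dictatorship. If individual rationality is added, every such solution coincides with the value at all smooth allocations. When there are externalities, we obtain the value by adding a version of the \textit{balanced threats} axiom of Kohlberg and Neyman (2021).

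\subsection{Literature}

Axiomatic bargaining under private information begins with Harsanyi and Selten (1972). Myerson (1983, 1984a) characterizes solutions for an informed principal and for two bargainers, each as the smallest solution that satisfies a list of axioms. Our theorems take the same form. Forges and Serrano (2013) survey the area and its open problems.

The treatment of coalitions in Myerson (1984b) is questioned by de Clippel (2005), and Salamanca (2020) defines an alternative that extends the value of Harsanyi (1963). Closest to our paper is Salamanca (2023), who characterizes a value for Bayesian cooperative games as the smallest solution that satisfies an extension axiom and conditional random dictatorship. His value differs from Myerson's. Under complete information it reduces to the value of Maschler and Owen (1992), and not to that of Shapley (1969).

Variable threats go back to Nash (1953) and Harsanyi (1963). For transferable utility, the resulting value is axiomatized by Kalai and Kalai (2013) for two players and by Kohlberg and Neyman (2021) for any number of players. Both papers allow for private information, but their values divide the first-best surplus ex ante. In our setting, bargaining takes place after types are known, incentive constraints can bind, and utility is not transferable.

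Our proofs use several known ideas. Enlarging a problem until it is linear is due to Nash (1950), and Myerson (1984a, 1984b) does this in virtual utility. The decomposition into unanimity games is due to Shapley (1953), and Aumann (1985) combines it with conditional additivity. What we add is the notion of smoothness, the proof that it identifies virtual utility, and a way to measure threats in actual payoffs.

\section{Axiomatization}\label{sec:axioms}

The set of players is $N=\{1,\dots,n\}$, where $n\geq2$. A \textit{coalition} is a non-empty subset of $N$. Player $i$ privately knows his type $t_i$, which lies in a finite set $T_i$. A \textit{state} is a profile $t\in T:=\prod_iT_i$, and $t_S\in T_S$ denotes the types in coalition $S$. Types are independent, and the distribution $p_i$ of $t_i$ has full support.\footnote{Other beliefs $q_i(t_{-i}|t_i)$ can be absorbed into the payoffs by multiplying $i$'s payoff by $q_i(t_{-i}|t_i)/\prod_{j\neq i}p_j(t_j)$. This is the probability invariance of Myerson (1984a). The resulting games are covered by Theorem \ref{thm:all}.} These data are fixed throughout. A \textit{decision} is an array $d\in X:=\R^{N\times T}$, where $d_i(t)$ is the von Neumann-Morgenstern payoff of $i$ in state $t$.

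A \textit{game} $\Gamma$ gives each coalition $S$ a finite, non-empty set of actions $A_S$. For disjoint $R$ and $S$, any $a\in A_R$ and $b\in A_S$ combine to an action $ab\in A_{R\cup S}$, and this operation is commutative and associative. Each $a\in A_N$ leads to a decision $u(a)$, and we write $D_N:=u(A_N)$. We identify two games if they have the same $D_N$ and, for each $S\neq N$, the same table $(u(ab))_{a\in A_S,b\in A_{N\setminus S}}$ up to the order and repetition of rows and columns.

A game is \textit{orthogonal} if, in each such table, the payoffs of the members of $S$ depend only on $a$ and $t_S$. Let $X_S$ be the set of decisions that depend only on $t_S$ and pay zero outside $S$. An orthogonal game is then the same as a family of finite, non-empty sets $D_S\subset X_S$ with $D_R+D_S\subseteq D_{R\cup S}$ for disjoint $R$ and $S$. For a coalition $K$ and a finite set $D\subset X_K$ with $0\in D$, the \textit{unanimity game} $G(K,D)$ has $D_S=D$ if $K\subseteq S$ and $D_S=\{0\}$ otherwise. It describes an issue that concerns only $K$ and over which every member of $K$ has a veto.

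In the \textit{sum} $\Gamma+\Gamma'$, each coalition takes one action in each game and the payoffs are added. For orthogonal games, this amounts to adding the sets $D_S$ and $D'_S$. For a finite set $B\subset X$ with $0\in B$, we abbreviate $\Gamma+G(N,B)$ by $\Gamma+B$.

A \textit{plan} $m$ assigns a decision $m(s)$ to each profile of reports $s\in T$. We write $m_i(s,t)$ for the payoff of $i$ from $m(s)$ in state $t$. If type $t_i$ reports $r$ and the others are honest, he expects
\[U_i(r|t_i):=\E\big[m_i((r,t_{-i}),t)\mid t_i\big].\]
The plan is \textit{incentive compatible} if $U_i(t_i|t_i)\geq U_i(r|t_i)$ for all $i$, $t_i$ and $r$. An \textit{allocation} $x$ specifies a number $x_i(t_i)$ for each type of each player. It is \textit{feasible} in $\Gamma$ if $x_i(t_i)=U_i(t_i|t_i)$ for some incentive compatible plan with values in the convex hull $\conv D_N$. It is \textit{efficient} if, in addition, no other feasible allocation is at least as large in every coordinate. A decision or lottery is a constant plan, and we call it efficient if its allocation is. A \textit{solution} $\Phi$ assigns to each game a set $\Phi(\Gamma)$ of efficient allocations.

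We begin with the two axioms adapted from Myerson (1984a). Call $\Gamma'$ an \textit{extension} of $\Gamma$ if $\Gamma=\Gamma_0+G(K,D)$ and $\Gamma'=\Gamma_0+G(K,D')$ for some $\Gamma_0$, $K$ and $D\subseteq D'$. So an extension adds options to one issue, and everybody affected by these options can veto them. We write $x+\varepsilon$ for the allocation that adds $\varepsilon$ to every coordinate of $x$.

\begin{axiom}{EX}{Extension}
Let $x$ be efficient in $\Gamma$. If for every $\varepsilon>0$ there are an extension $\Gamma'$ and an $x'\in\Phi(\Gamma')$ with $x'\leq x+\varepsilon$, then $x\in\Phi(\Gamma)$.
\end{axiom}

EX says that nobody can object to an allocation that gives every type what it would have accepted with more options at hand. It is a form of Nash's independence of irrelevant alternatives.

\begin{axiom}{RD}{Random Dictatorship}
Let $\Gamma$ be orthogonal, with $0\in D_S$ for all $S$ and $D_S=\{0\}$ unless $K\subseteq S$. Suppose that for each $i\in K$ there is an efficient decision $b^i\in D_K$ that pays zero to all other players in every state. If the lottery $\frac1{|K|}\sum_{i\in K}b^i$ is efficient, then its allocation is in $\Phi(\Gamma)$.
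\end{axiom}

Here it is clear what each member of $K$ would demand as a dictator. RD says that giving them equal chances is acceptable if nothing is wasted. The next axiom says that a veto protects its holder.

\begin{axiom}{IR}{Individual Rationality}
If $x\in\Phi(G(N,D))$, then $x\geq0$.
\end{axiom}

We now turn to additivity. The following version of Aumann's axiom says that a settled issue can be attached to a negotiation, or detached from it, as long as there is no gain from linking the two.

\begin{axiom}{CA}{Conditional Additivity}
Let $\Gamma'$ be orthogonal and $x'\in\Phi(\Gamma')$. Let $x$ be efficient in $\Gamma$ and $x+x'$ be efficient in $\Gamma+\Gamma'$. Then $x\in\Phi(\Gamma)$ if and only if $x+x'\in\Phi(\Gamma+\Gamma')$.
\end{axiom}

As the example of the two partners suggests, this asks for too much.

\begin{proposition}\label{prop:imp}
No solution on the orthogonal games satisfies EX, RD, IR and CA.
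\end{proposition}

We weaken CA with the help of the following notion.

\begin{definition}
Let $x$ be efficient in $\Gamma$. A finite set $B\subset X$ with $0\in B$ is \textit{useless} at $x$ if $x$ is efficient in $\Gamma+B$. The allocation $x$ is \textit{smooth} in $\Gamma$ if the union of any two useless sets is useless.
\end{definition}

\begin{axiom}{SA}{Smooth Additivity}
CA holds whenever $x$ is smooth in $\Gamma$ and $x'$ is smooth in $\Gamma'$.
\end{axiom}

To state our results, we recall the solution of Myerson (1984b). A \textit{scale} $L=(\lambda,\alpha)$ consists of weights $\lambda_i(t_i)>0$ and multipliers $\alpha_i(r|t_i)\geq0$ for $r\neq t_i$. It transforms a function $g$ of $t_i$ into
\[L_ig(t_i):=\frac1{p_i(t_i)}\Big[\Big(\lambda_i(t_i)+\sum_{r\neq t_i}\alpha_i(r|t_i)\Big)g(t_i)-\sum_{r\neq t_i}\alpha_i(t_i|r)\,g(r)\Big].\]
We apply $L_i$ to functions on $T$ by holding $t_{-i}$ fixed. The \textit{virtual utility} of $i$ from $d$ is $L_id_i$, and the \textit{virtual surplus} is $V(d,t):=\sum_iL_id_i(t)$.

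A \textit{threat} $\sigma_S$ assigns a lottery over $A_S$ to each $t_S$. Let $\sigma$ specify a threat for every coalition. Carrying out $\sigma_S$ and $\sigma_{N\setminus S}$, or only $\sigma_N$ if $S=N$, yields an expected decision for each profile of types, and hence a plan. The \textit{advantage} $m^S$ of $S$ is this plan with the sign of all payoffs outside $S$ reversed. Let $\Delta_S(t):=V(m^S(t),t)$. We call $\sigma$ \textit{rational} if each $\sigma_S$ maximizes $\E\Delta_S$, given the other threats. An allocation $\omega$ is a \textit{claim} under $L$ if, for some rational $\sigma$ and all $i$ and $t_i$,
\begin{equation}\label{eq:claim}
L_i\omega_i(t_i)=\sum_{S\ni i}\frac{(|S|-1)!\,(n-|S|)!}{n!}\,\E[\Delta_S\mid t_i].
\end{equation}
We denote the set of these claims by $C_L(\Gamma)$.

\begin{definition}
The \textit{virtual utility value} $M(\Gamma)$ is the set of efficient $x$ such that, for every $\varepsilon>0$, there are a scale $L$ and a claim $\omega\in C_L(\Gamma)$ with $\omega\leq x+\varepsilon$.\footnote{Myerson lets $S$ maximize the expected sum of its members' virtual Shapley values. The only term of this sum that depends on $\sigma_S$ is a positive multiple of $\E\Delta_S$, so the definitions agree. He also proves that $M(\Gamma)$ is non-empty, which we do not use.}
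\end{definition}

\begin{theorem}[Orthogonal Games]\label{thm:orth}
On the orthogonal games, $M$ satisfies EX, RD, IR and SA. If $\Phi$ satisfies EX, RD and SA on these games, then $M(\Gamma)\subseteq\Phi(\Gamma)$ for every orthogonal $\Gamma$. If $\Phi$ also satisfies IR, then $\Phi(\Gamma)$ and $M(\Gamma)$ contain the same smooth allocations.
\end{theorem}

Section \ref{sec:sketch} outlines the argument, and Appendix \ref{app:proofs} proves all results of this section.

Next, we allow for externalities. A coalition may now gain by harming its opponents, and none of the axioms so far says how this should count. Kohlberg and Neyman (2021) require that everybody gets zero if no coalition can secure a larger total payoff than its complement. We cannot add up the payoffs of different players. Instead, we ask how much a single player could earn by taking over all of them.

Fix a smooth allocation. A decision $z$ is a \textit{fair bet} if $\{0,z,-z\}$ is useless. A \textit{buyout} of a plan $m$ by player $i$ is a plan $m'$ such that (i) $m'(s)-m(s)$ is a fair bet for every $s$, (ii) $m'_j(s,t)=0$ whenever $j\neq i$ and $s_i=t_i$, and (iii) honesty is optimal for $i$ when the others are honest. The \textit{worth} of $m$ to type $t_i$ is the supremum of his expected payoff over all buyouts by $i$.

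\begin{definition}
Threats are \textit{balanced} if there is a $\sigma$ such that, for every coalition $S$, (i) the advantage of $S$ is worth zero to every type of every player, and (ii) if $S$ switches to any other threat, its advantage is worth at most zero to every type of every member of $S$.
\end{definition}

\begin{axiom}{BT}{Balanced Threats}
If the allocation $0$ is efficient and smooth in $\Gamma$ and threats are balanced at this allocation, then $0\in\Phi(\Gamma)$.
\end{axiom}

\begin{theorem}[All Games]\label{thm:all}
On the set of all games, $M$ satisfies EX, RD, IR, SA and BT. If $\Phi$ satisfies EX, RD, SA and BT, then $M(\Gamma)\subseteq\Phi(\Gamma)$ for every $\Gamma$.
\end{theorem}

In both theorems, the inclusion fails if any one of the axioms assumed for it is dropped. We show this in Appendix \ref{app:indep}.

\subsection{Discussion}

Our axioms go beyond their models in two respects. EX applies to the issues of smaller coalitions, although for two-person games $G(N,D)$ we only use Myerson's original form. SA allows us to detach an issue as well as to attach it. Aumann does not need the former, since he assumes that the solution is non-empty and that it is unique in unanimity games with transferable utility. We assume neither.

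Like Myerson (1984a), we characterize the value as a smallest solution. At allocations that are not smooth, the axioms of Theorem \ref{thm:orth} do leave room for larger solutions (see Appendix \ref{app:indep}). For orthogonal games, minimality can be replaced by a converse of EX. Say that $\Phi$ is \textit{smoothly generated} if, for every $x\in\Phi(\Gamma)$ and $\varepsilon>0$, some extension $\Gamma'$ has a smooth $x'\in\Phi(\Gamma')$ with $x'\leq x+\varepsilon$.

\begin{proposition}\label{prop:unique}
On the orthogonal games, $M$ is the only smoothly generated solution that satisfies EX, RD, IR and SA.
\end{proposition}

For games with externalities, we claim only that $M$ is the smallest solution.

\section{Sketch of Proof}\label{sec:sketch}

The argument rests on two preliminary results. The first connects smoothness to virtual utility. By linear programming duality, every efficient allocation maximizes the virtual surplus under some scale. In general there are many such scales. We show that an allocation is smooth exactly if its scale is unique up to a factor. The reason is that a scale can be recovered from the bets that have zero virtual surplus in every state. Hence, SA only compares games that share their weights and their multipliers. For a fixed scale, claims are additive, and so $M$ satisfies SA.

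The second result says that these bets make a game linear. Fix a scale and give the grand coalition a large but finite set of them. Then a prescribed division of the expected virtual surplus among the types becomes feasible and smooth. The bets can be chosen so that no player's payoff depends on his own report. By EX, it is enough to show that each claim is a solution of such an enlarged game.

We do this in three steps. In a unanimity game, we add for each member of $K$ a decision that hands him the entire virtual surplus. RD then selects the claim, and EX removes the added decisions. Next, any orthogonal game becomes a sum of unanimity games once suitable unanimity games are attached to it. We carry out this decomposition on the sets $D_S$ themselves, so smaller coalitions are never assumed to transfer anything. SA then yields the inclusion in Theorem \ref{thm:orth}. Finally, for a game with externalities, we construct an orthogonal game that offsets every coalition's advantage in the eyes of every type. BT applies to the sum, and SA detaches the orthogonal game again.

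\section{Applications}

We consider three special cases. In the first two, there are two players, Player 1 has two equally likely types, and Player 2 has one type. We use the scales $L^\theta$, $\theta\in[0,1]$, with $\lambda_1=(\frac12,\frac12)$, $\lambda_2=1$, $\alpha_1(2|1)=\frac\theta2$ and $\alpha_1(1|2)=\frac{1-\theta}2$. Thus
\[L^\theta_1=\begin{pmatrix}1+\theta&\theta-1\\-\theta&2-\theta\end{pmatrix},\qquad L^\theta_2=1.\]

\subsection{Two-Person Bargaining}

Nash's axioms select a single allocation. Under private information, this is no longer possible, even with two agreements to choose from.

\begin{proposition}
There is a game $G(N,D)$ with $|D|=3$ in which every solution that satisfies EX and RD contains a continuum of allocations.
\end{proposition}

\begin{proof}
Let $D=\{0,d,d'\}$, where the payoffs in the two states are $d_1=(5,3)$, $d_2=(2,6)$, $d'_1=(3,5)$ and $d'_2=(6,2)$. Under $L^\theta$, both $d$ and $d'$ have the positive virtual surplus $(4+8\theta,12-8\theta)$. By (\ref{eq:claim}), each player claims half of it, so $\omega_1=(5-2\theta,3+2\theta)$ and $\omega_2=4$. This is the allocation of the lottery $(1-\theta)d+\theta d'$, which is efficient by Lemmas \ref{lem:dual} and \ref{lem:claims}. Hence it lies in $M(G(N,D))$ for every $\theta$. For unanimity games, the proof that $M\subseteq\Phi$ uses only EX and RD.
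\end{proof}

\subsection{Signaling}

One might expect a coalition's power to depend only on what it can achieve alone, subject to its own incentive constraints. In an orthogonal game, define the efficient allocations of $S$ as we did for $N$, with $D_S$ in place of $D_N$. The axioms imply that these allocations do not summarize the power of $S$.

\begin{proposition}
If $\Phi$ satisfies EX, RD, IR and SA, then $\Phi(\Gamma)$ is not determined by $D_N$ and the efficient allocations of the smaller coalitions.
\end{proposition}

\begin{proof}
Let $e_1=(-1,0)$ and $e_2=(0,0)$. Under $L^1$, the virtual surplus of $e$ is $(-2,1)$. The claim in $G(N,\{0,e\})$ is $\omega_1=(0,\frac12)$, $\omega_2=\frac14$. The claim in $G(\{1\},\{0,e\})$ is $\omega'_1=(0,1)$, $\omega'_2=0$. Add to both games the same large set $B$ of bets with zero virtual surplus. The resulting games have the same $D_N$, and in both the only efficient allocation of a single player is zero. By Lemma \ref{lem:linear}, $\omega$ is smooth in both games, with scale $L^1$. By Lemma \ref{lem:limit} and Theorem \ref{thm:orth}, it is a solution of the first game but not of the second.
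\end{proof}

The decision $e$ is a signal that is costly for one type and free for the other. It does nothing for Player 1 on his own, but it relaxes an incentive constraint of the grand coalition. If he can send the signal without consent, he keeps the return. Otherwise, he shares it. This explains why the value judges a coalition by the shadow prices of the grand coalition.

\subsection{Complete Information}

Suppose that each player has one type. A scale is then a vector of positive weights, and an efficient allocation is smooth if it has only one supporting hyperplane with a positive normal. On orthogonal games, $M$ is the value of Shapley (1969), with zero weights treated as limits. Theorem \ref{thm:orth} is therefore a counterpart to Aumann's theorem for games with finitely many outcomes, which lie outside his domain. With externalities, a rational $\Delta_S$ is the minimax value of the difference between the weighted payoffs of $S$ and $N\setminus S$. Equation (\ref{eq:claim}) then gives the value that Kohlberg and Neyman (2021) characterize, applied to the weighted game. Hence, Theorem \ref{thm:all} also axiomatizes the extension of their value to non-transferable utility, on the domain of Section \ref{sec:axioms}.

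\section{Conclusion}

We asked which principles lead to the virtual utility value when coalitions matter. Without externalities, it is enough to adapt Myerson's two-person axioms and to add additivity at smooth allocations. With externalities, one also needs balanced threats to cancel. The use of the grand coalition's scale by smaller coalitions, and the absence of incentive constraints on their threats, then follow from the axioms. Conversely, any solution that rejects one of Myerson's allocations must give up one of these principles.

\begin{appendices}
\section{}\label{app:proofs}

This appendix proves Theorems \ref{thm:orth} and \ref{thm:all} and Propositions \ref{prop:imp} and \ref{prop:unique}. For a scale $L$, let
\[s_L(\Gamma):=\E\Big[\max_{d\in D_N}V(d,t)\Big],\qquad Z_L:=\{z\in X:V(z,t)=0\text{ for all }t\}.\]
We write $\lambda\cdot x:=\sum_i\sum_{t_i}\lambda_i(t_i)x_i(t_i)$, and say that $L$ \textit{supports} a feasible $x$ if $\lambda\cdot x=s_L(\Gamma)$. Since types are independent, $L_i$ commutes with $\E[\,\cdot\mid t_i]$. The first lemma collects facts from Myerson (1983, 1984a).

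\begin{lemma}\label{lem:dual}
\begin{itemize}
\item[(a)] $\E[L_ig]=\lambda_i\cdot g$ for every function $g$ of $t_i$.
\item[(b)] $L_i$ is invertible, and $g\geq0$ implies $L_i^{-1}g\geq0$.
\item[(c)] If an incentive compatible plan $m$ with values in $\conv D_N$ yields $x$, then $\lambda\cdot x\leq\E V(m(t),t)\leq s_L(\Gamma)$. This also holds if some weights are zero.
\item[(d)] A feasible allocation is efficient if and only if some scale supports it.
\end{itemize}
\end{lemma}

\begin{proof}
For any $J\subseteq T_i$,
\[\sum_{r\in J}p_i(r)L_ig(r)=\sum_{r\in J}\lambda_i(r)g(r)+\sum_{r\in J,\,r'\notin J}\big(\alpha_i(r'|r)g(r)-\alpha_i(r|r')g(r')\big).\]
Taking $J=T_i$ gives (a). If $J=\{r:g(r)<0\}$ is non-empty, the right-hand side is negative. So $L_ig\geq0$ implies $g\geq0$. Applying this to $g$ and $-g$ shows that $L_i$ is injective, and (b) follows. Part (c) follows from the identity
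\[\E V(m(t),t)=\lambda\cdot x+\sum_i\sum_{t_i}\sum_{r\neq t_i}\alpha_i(r|t_i)\big(U_i(t_i|t_i)-U_i(r|t_i)\big).\]
By (c), a supported allocation is efficient. Conversely, the feasible allocations form a polytope, so an efficient $x$ maximizes $\lambda\cdot x$ for some strictly positive $\lambda$. This is a linear program in $m$, and the last display is its Lagrangian with respect to the incentive constraints. By duality, there is an $\alpha\geq0$ such that the maximum of the Lagrangian over all plans with values in $\conv D_N$ equals $\lambda\cdot x$. This maximum is $s_L(\Gamma)$.
\end{proof}

In particular, if $L$ supports $x$, then any plan as in (c) maximizes the virtual surplus in every state. For an orthogonal game, let $W_S(t):=\max_{d\in D_S}V(d,t)$ and $W_\emptyset:=0$.

\begin{lemma}\label{lem:claims}
\begin{itemize}
\item[(a)] $C_L(\Gamma)$ is non-empty, and $\lambda\cdot\omega=s_L(\Gamma)$ for each $\omega\in C_L(\Gamma)$.
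\item[(b)] $s_L(\Gamma+\Gamma')=s_L(\Gamma)+s_L(\Gamma')$ and $C_L(\Gamma+\Gamma')=C_L(\Gamma)+C_L(\Gamma')$.
\item[(c)] In an orthogonal game, rational threats give $\Delta_S=W_S-W_{N\setminus S}$, so there is a single claim $c_L(\Gamma)$. If $W_S=W_N$ for $K\subseteq S$ and $W_S=0$ otherwise, this claim gives $L_i^{-1}\E[W_N\mid t_i]/|K|$ to each $i\in K$ and zero to all others.
\item[(d)] If $\Gamma'$ is an extension of $\Gamma$ and $\omega'\in C_L(\Gamma')$, then $\omega\leq\omega'$ for some $\omega\in C_L(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $S\neq N$ we have $\Delta_{N\setminus S}=-\Delta_S$, so rational threats exist by the minimax theorem. Take expectations in (\ref{eq:claim}) and sum over $i$. This gives $\lambda\cdot\omega=\sum_S\binom{n}{|S|}^{-1}\E\Delta_S$. The terms of complementary coalitions cancel, which leaves $\E\Delta_N=s_L(\Gamma)$.

(b) A threat in $\Gamma+\Gamma'$ matters only through its two marginals, and any pair of marginals is possible. Each $\Delta_S$ is the sum of the corresponding terms in $\Gamma$ and $\Gamma'$. So a threat is a best reply if and only if both marginals are.

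(c) For $d\in X_S$, $V(d,t)$ depends only on $t_S$. Hence, a best reply of $S$ attains $W_S(t)$ in every state, whatever the threat of $N\setminus S$. The map $S\mapsto(N\setminus S)\cup\{i\}$ permutes the coalitions that contain $i$ and preserves their coefficients in (\ref{eq:claim}). So we may replace $W_{N\setminus S}$ by $W_{S\setminus\{i\}}$ there, which gives Shapley's formula. The last statement is the Shapley value of a unanimity game.

(d) By (c) and Lemma \ref{lem:dual}(b), $c_L(G(K,D))\leq c_L(G(K,D'))$ if $D\subseteq D'$. Now apply (b).
\end{proof}

We now prove the two preliminary results of Section \ref{sec:sketch}.

\begin{lemma}\label{lem:smooth}
\begin{itemize}
\item[(a)] If $Z_L\subseteq Z_{L'}$, then $L'$ is a positive multiple of $L$.
\item[(b)] An efficient $x$ is smooth if and only if its supporting scale $L$ is unique up to a positive factor. In this case, the set of fair bets is $Z_L$.
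\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $H_i:=L'_iL_i^{-1}$, $i\neq j$ and $f\in\R^T$. The decision that pays $L_i^{-1}f$ to $i$, $-L_j^{-1}f$ to $j$ and zero to all others lies in $Z_L$. Hence $H_if=H_jf$. For $f=1$, the left-hand side depends only on $t_i$ and the right-hand side only on $t_j$, so both equal a constant $\kappa$, which is common to all players. If $f$ depends only on $t_i$, then $H_if=H_jf=f\,H_j1=\kappa f$. So $L'_i=\kappa L_i$ for all $i$. Lemma \ref{lem:dual}(a) gives $\lambda'=\kappa\lambda$, so $\kappa>0$, and the off-diagonal entries of $L_i$ give $\alpha'=\kappa\alpha$.

(b) For any scale, $s_L(\Gamma+B)=s_L(\Gamma)+\E\max_{z\in B}V(z,t)$. The first term is at least $\lambda\cdot x$, and the maximum is non-negative because $0\in B$. By Lemma \ref{lem:dual}(d), $B$ is therefore useless if and only if some scale that supports $x$ in $\Gamma$ has $V(z,t)\leq0$ for all $z\in B$ and all $t$. If the scale is unique, it follows that $x$ is smooth and that the fair bets are $Z_L$.

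Conversely, let $x$ be smooth and supported by $L$ and $L'$. Let $B$ consist of $0$, a basis of $Z_L$ and its negatives, and define $B'$ in the same way from $Z_{L'}$. Both sets are useless, and so is their union. Hence some scale $L''$ has $Z_L\cup Z_{L'}\subseteq Z_{L''}$. By (a), $L$ and $L'$ are proportional.
\end{proof}

Given $L$, we say that a statement holds \textit{for large $B$} if there is a ball around $0$ in $Z_L$ such that it holds for every finite $B\subset Z_L$ that contains $0$ and whose convex hull contains this ball. For any such $B$, the game $G(N,B)$ has surplus $0$ and claim $0$ under $L$. So adding $B$ changes neither $s_L$ nor $C_L$.

\begin{lemma}\label{lem:linear}
If $\lambda\cdot x=s_L(\Gamma)$, then for large $B$, the allocation $x$ is feasible, supported by $L$, and smooth in $\Gamma+B$.
\end{lemma}

The feasibility part is a variant of the transferable virtual utility in Myerson (1984b). It uses a balancing argument in the spirit of d'Aspremont and G\'erard-Varet (1979).

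\begin{proof}
Let $m^*(s)\in D_N$ maximize $V(\cdot,s)$, and let $W(s):=V(m^*(s),s)$. The function $h:=W-\sum_iL_ix_i$ has mean zero by Lemma \ref{lem:dual}(a). Put $h_1:=h-\E[h\mid t_1]$, $h_2:=\E[h\mid t_1]$ and $h_i:=0$ for $i>2$. Then $\sum_ih_i=h$ and, by independence, $\E[h_i\mid t_i]=0$ for all $i$. So the decision $e$ with $e_i:=x_i+L_i^{-1}h_i$ satisfies
\[V(e,\cdot)=W\qquad\text{and}\qquad\E[e_i\mid t_i]=x_i(t_i).\]

Fix a profile of reports $s$ and let $f:=V(m^*(s),\cdot)-W$, so that $f(s)=0$. Let $f_1$ equal $f$ where $t_1=s_1$ and zero elsewhere. Let $f_2:=f-f_1$ and $f_i:=0$ for $i>2$. Each $f_i$ vanishes at all states with $t_{-i}=s_{-i}$. The same is true of $L_i^{-1}f_i$, since $L_i^{-1}$ holds $t_{-i}$ fixed. Define $m(s)$ by $m_i(s,\cdot):=e_i+L_i^{-1}f_i$. Then $m_i(s,t)=e_i(t)$ whenever $s_{-i}=t_{-i}$. So $m$ is incentive compatible and yields $x$. Furthermore, $V(m(s),\cdot)=W+f=V(m^*(s),\cdot)$, so $z(s):=m(s)-m^*(s)$ lies in $Z_L$.

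For large $B$, every $z(s)$ is an interior point of $\conv B$ relative to $Z_L$. Then $x$ is feasible in $\Gamma+B$ and supported by $L$. Suppose that $L'$, with virtual surplus $V'$, supports $x$ as well. Then $m(s)$ maximizes $V'(\cdot,s)$ on $\conv D_N+\conv B$, and so $z(s)$ maximizes it on $\conv B$. A linear function with an interior maximum is zero. Hence $V'(\cdot,s)$ vanishes on $Z_L$ for every $s$, and Lemma \ref{lem:smooth} shows that $x$ is smooth.
\end{proof}

The next lemma removes the approximation from the definition of $M$ at smooth allocations.

\begin{lemma}\label{lem:limit}
Let $x$ be smooth in $\Gamma$ and supported by $L$. If $\omega^k\in C_{L^k}(\Gamma)$ and $\omega^k\leq x+1/k$ for all $k$, then a subsequence of $(\omega^k)$ converges to $x$, and $x\in C_L(\Gamma)$. Consequently, $x\in M(\Gamma)$ if and only if $x\in C_L(\Gamma)$.
\end{lemma}

\begin{proof}
Multiplying a scale by a positive number does not change its claims. So we may assume that the weights and multipliers of each $L^k$ sum to one. Along a subsequence, they converge to some non-negative and non-zero $L^\infty=(\lambda^\infty,\alpha^\infty)$, and the rational threats behind $\omega^k$ converge as well. By Lemma \ref{lem:claims}(a), $s_{L^k}(\Gamma)\leq\lambda^k\cdot x+1/k$. Hence $s_{L^\infty}(\Gamma)\leq\lambda^\infty\cdot x$. Since $s_L(\Gamma)$ is subadditive in $(\lambda,\alpha)$, we get $s_{L+L^\infty}(\Gamma)\leq(\lambda+\lambda^\infty)\cdot x$. By Lemma \ref{lem:dual}(c), the scale $L+L^\infty$ supports $x$. It is thus proportional to $L$, and so $L^\infty$ is a positive multiple of $L$. The limit threats are rational under $L^\infty$, and each $L_i^\infty$ is invertible. By (\ref{eq:claim}), $\omega^k$ converges along the subsequence to some $\omega\in C_L(\Gamma)$. Now $\omega\leq x$ and $\lambda\cdot\omega=\lambda\cdot x$, so $\omega=x$.
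\end{proof}

\begin{lemma}\label{lem:worth}
Consider a smooth allocation that is supported by $L$.
\begin{itemize}
\item[(a)] The worth of a plan $m$ to the types of $i$ is $L_i^{-1}w$, where $w(t_i):=\E[V(m(t),t)\mid t_i]$.
\item[(b)] Threats are balanced if and only if some $\sigma$ is rational under $L$ and has $\E[\Delta_S\mid t_i]=0$ for all $S$, $i\in N$ and $t_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m'$ be a buyout by $i$, let $U_i(r|t_i)$ refer to $m'$, and let $y(t_i):=U_i(t_i|t_i)$. Fair bets lie in $Z_L$, so $V(m'(s),s)=V(m(s),s)$. For $j\neq i$, the virtual utility of $j$ from $m'(s)$ in state $s$ involves only states in which $i$ has type $s_i$, and is therefore zero. Taking expectations over $s_{-i}$ gives
\[p_i(s_i)w(s_i)=\Big(\lambda_i(s_i)+\sum_{r\neq s_i}\alpha_i(r|s_i)\Big)y(s_i)-\sum_{r\neq s_i}\alpha_i(s_i|r)U_i(s_i|r).\]
As $U_i(s_i|r)\leq y(r)$, we have $w\geq L_iy$ and hence $y\leq L_i^{-1}w$.

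To attain this bound, fix $j\neq i$. For each $s$, put $f^s(t):=V(m(t_i,s_{-i}),t)$. Let $m'(s)$ pay $L_i^{-1}f^s$ to $i$, pay $L_j^{-1}\big(V(m(s),\cdot)-f^s\big)$ to $j$, and pay zero to all others. Then $m'(s)-m(s)\in Z_L$. The function $V(m(s),\cdot)-f^s$ vanishes where $t_i=s_i$, and so does the payoff of $j$. The payoff of $i$ does not depend on $s_i$. Hence $m'$ is a buyout. Finally, $f^s(t)=V(m(t),t)$ whenever $s_{-i}=t_{-i}$, so the types of $i$ expect $L_i^{-1}w$.

(b) By (a), condition (i) of balanced threats says that $\E[\Delta_S\mid t_i]=0$ for all $i$ and $t_i$. Assume this, and let $\Delta'_S$ result from another threat of $S$. If condition (ii) holds, then (a) and Lemma \ref{lem:dual}(a) give $\E\Delta'_S\leq0=\E\Delta_S$. So $\sigma$ is rational. Conversely, a rational $\sigma_S$ maximizes $\E[\Delta_S\mid t_S]$ for each $t_S$ separately. Hence $\E[\Delta'_S\mid t_i]\leq0$ for $i\in S$, and condition (ii) follows from (a) and Lemma \ref{lem:dual}(b).
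\end{proof}

\begin{lemma}\label{lem:M}
$M$ satisfies EX, RD, IR, SA and BT. Under the hypotheses of SA, $x+x'$ is smooth in $\Gamma+\Gamma'$.
\end{lemma}

\begin{proof}
For EX, let $x'\in M(\Gamma')$ with $x'\leq x+\varepsilon$. Some claim in $\Gamma'$ is at most $x+2\varepsilon$. By Lemma \ref{lem:claims}(d), so is some claim in $\Gamma$.

For RD, let $L$ support the allocation of the lottery. The lottery maximizes the virtual surplus in every state, so $V(b^i,\cdot)=W_N$ for each $i\in K$. If $K\subseteq S$, then $D_K\subseteq D_S\subseteq D_N$ and hence $W_S=W_N$. Otherwise $W_S=0$. Since $L_ib^i_i=W_N$, Lemma \ref{lem:claims}(c) shows that $c_L(\Gamma)$ is the allocation of the lottery.

For IR, note that $W_N\geq0$ in $G(N,D)$. So all claims are non-negative by Lemmas \ref{lem:claims}(c) and \ref{lem:dual}(b).

For SA, let $L$ be any scale that supports $x+x'$. We have $\lambda\cdot x\leq s_L(\Gamma)$ and $\lambda\cdot x'\leq s_L(\Gamma')$, and the sum of these inequalities is an equality. So $L$ supports both $x$ and $x'$. It is therefore unique up to a factor, and $x+x'$ is smooth. By Lemma \ref{lem:limit}, $x'=c_L(\Gamma')$, so $C_L(\Gamma+\Gamma')=C_L(\Gamma)+x'$. Now apply Lemma \ref{lem:limit} to $x$ and to $x+x'$.

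For BT, Lemma \ref{lem:worth}(b) and (\ref{eq:claim}) show that $0$ is a claim.
\end{proof}

For the other direction, let $\Phi$ be a solution and define
\[\Phi_L(\Gamma):=\{x:\lambda\cdot x=s_L(\Gamma)\text{ and }x\in\Phi(\Gamma+B)\text{ for large }B\}.\]
The game $\Gamma+B$ is an extension of $\Gamma=\Gamma+G(N,\{0\})$. So if $\Phi$ satisfies EX, then
\begin{equation}\label{eq:goal}
C_L(\Gamma)\subseteq\Phi_L(\Gamma)\text{ for all }L\quad\text{implies}\quad M(\Gamma)\subseteq\Phi(\Gamma).
\end{equation}

\begin{lemma}\label{lem:add}
Let $\Phi$ satisfy EX and SA. Let $\Gamma'$ be orthogonal and $x'\in\Phi_L(\Gamma')$. Then $x\in\Phi_L(\Gamma)$ if and only if $x+x'\in\Phi_L(\Gamma+\Gamma')$.
\end{lemma}

\begin{proof}
Either statement implies $\lambda\cdot x=s_L(\Gamma)$. By Lemma \ref{lem:linear}, the following holds for large $B$. The allocation $x$ is smooth in $\Gamma+B$, the allocation $x'\in\Phi(\Gamma'+B)$ is smooth in $\Gamma'+B$, and $x+x'$ is efficient both in $\Gamma+\Gamma'+B$ and in $\Gamma+\Gamma'+(B+B)$. By SA,
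\[x\in\Phi(\Gamma+B)\quad\text{if and only if}\quad x+x'\in\Phi(\Gamma+\Gamma'+(B+B)).\]
Note that $B\subseteq B+B$. If $x+x'\in\Phi_L(\Gamma+\Gamma')$, the right-hand side therefore holds for large $B$, and $x\in\Phi_L(\Gamma)$. If $x\in\Phi_L(\Gamma)$, both sides hold for large $B$, and EX gives $x+x'\in\Phi(\Gamma+\Gamma'+B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
By Lemma \ref{lem:M}, $M$ satisfies the axioms. Let $\Phi$ satisfy EX, RD and SA, and fix a scale $L$. All games in this proof are orthogonal.

First, consider a unanimity game $G(K,D)$ with claim $\omega$. Here $W_N$ depends only on $t_K$. For $i\in K$, let $b^i\in X_K$ pay $L_i^{-1}W_N$ to $i$ and zero to all others, and let $D':=D\cup\{b^i:i\in K\}$. Since $V(b^i,\cdot)=W_N$, the game $G(K,D')+B$ has surplus $\E W_N$ for large $B$. By Lemma \ref{lem:dual}(a), $L$ supports the allocation of each $b^i$ in this game, as well as the allocation of their uniform lottery. The latter is $\omega$ by Lemma \ref{lem:claims}(c). So RD gives $\omega\in\Phi(G(K,D')+B)$. This game is an extension of $G(K,D)+B$, in which $\omega$ is efficient for large $B$ by Lemma \ref{lem:linear}. By EX, $\omega\in\Phi_L(G(K,D))$.

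Second, consider any orthogonal game $\Gamma=(D_S)_S$. For each coalition $K$, define the following sums of sets, where $R$ ranges over coalitions and an empty sum is $\{0\}$:
\[P_K:=\sum_{R\subseteq K,\ |K\setminus R|\text{ even}}D_R,\qquad Q_K:=\sum_{R\subseteq K,\ |K\setminus R|\text{ odd}}D_R.\]
Both are finite subsets of $X_K$. For every coalition $S$,
\[D_S+\sum_{K\subseteq S}Q_K=\sum_{K\subseteq S}P_K,\]
because $D_S$ occurs once on each side and every $D_R$ with $R\subsetneq S$ occurs $2^{|S\setminus R|-1}$ times on each side. For each $K$, pick $d\in P_K$ and $d'\in Q_K$, and add the set $\{-d,-d'\}$ as a further summand to both $P_K$ and $Q_K$. The identity is preserved, and both sets now contain $0$. Hence $\Gamma+\Gamma^-=\Gamma^+$, where $\Gamma^+:=\sum_KG(K,P_K)$ and $\Gamma^-:=\sum_KG(K,Q_K)$. The first step and repeated use of Lemmas \ref{lem:claims}(b) and \ref{lem:add} give $c_L(\Gamma^\pm)\in\Phi_L(\Gamma^\pm)$. As $c_L(\Gamma)+c_L(\Gamma^-)=c_L(\Gamma^+)$, one more use of Lemma \ref{lem:add} gives
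\begin{equation}\label{eq:orth}
c_L(\Gamma)\in\Phi_L(\Gamma)\quad\text{for every orthogonal }\Gamma.
\end{equation}
Since $L$ was arbitrary, (\ref{eq:goal}) yields $M(\Gamma)\subseteq\Phi(\Gamma)$.

Third, let $\Phi$ also satisfy IR. Let $x\in\Phi(\Gamma)$ be smooth and supported by $L$. Put $\omega:=c_L(\Gamma)$ and $y:=x-\omega$, so that $\lambda\cdot y=0$. By Lemma \ref{lem:linear} and (\ref{eq:orth}), for large $B$ the allocation $\omega$ is a smooth solution of $\Gamma+B$, the allocation $0$ is a smooth solution of $G(N,B+B)$, and $y$ is smooth in $G(N,B)$. Moreover, $L$ supports $x$ in the game
\[\Gamma+G(N,B+B)=G(N,B)+(\Gamma+B).\]
Applied to the left-hand side, SA shows that $x$ is a solution of this game. Applied to the right-hand side, it then shows that $y\in\Phi(G(N,B))$. By IR, $y\geq0$. As $\lambda\cdot y=0$, we conclude that $x=\omega$ and hence $x\in M(\Gamma)$.
\end{proof}

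\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:M}, $M$ satisfies the axioms. Let $\Phi$ satisfy EX, RD, SA and BT. Fix a game $\Gamma$, a scale $L$, and a claim $\omega\in C_L(\Gamma)$ that comes from rational threats $\sigma$ with functions $\Delta_S$. By (\ref{eq:goal}), it suffices to show that $\omega\in\Phi_L(\Gamma)$.

Let $F_N:=-\Delta_N$ and $F_\emptyset:=0$. For a constant $\kappa>0$ and each coalition $S\neq N$, let
\[F_S(t):=-\sum_{i\in S}\big(\E[\Delta_S\mid t_i]-\E\Delta_S\big)-\tfrac12\E\Delta_S-\kappa.\]
Each $F_S$ depends only on $t_S$. For $S\neq N$, the identity $\Delta_{N\setminus S}=-\Delta_S$ gives
\[F_S-F_{N\setminus S}=-\sum_{i\in N}\big(\E[\Delta_S\mid t_i]-\E\Delta_S\big)-\E\Delta_S.\]
By independence, for every coalition $S$, including $N$,
\begin{equation}\label{eq:offset}
\E[\Delta_S+F_S-F_{N\setminus S}\mid t_i]=0\quad\text{for all }i\in N\text{ and }t_i.
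\end{equation}

For each coalition $S$, let $d^S\in X_S$ pay $L_i^{-1}F_S$ to one member $i$ and zero to all other players. Then $V(d^S,\cdot)=F_S$. Let $D'_S$ consist of the decisions $\sum_{R\in\pi}d^R$, where $\pi$ ranges over the partitions of $S$. These sets define an orthogonal game $\Gamma'$. The virtual surplus of a partition with at least two blocks contains the term $-\kappa$ at least twice, whereas $F_S$ contains it at most once. So we can choose $\kappa$ large enough that $\max_{d\in D'_S}V(d,t)=F_S(t)$ for all $S$ and $t$.

Combine $\sigma$ with rational threats in $\Gamma'$ and with the decision $0$ in $G(N,B)$, where $B\subset Z_L$. The combined threats are rational in $\Gamma+\Gamma'+B$, and the virtual surplus of the advantage of $S$ is $\Delta_S+F_S-F_{N\setminus S}$. By (\ref{eq:claim}) and (\ref{eq:offset}), $\omega+c_L(\Gamma')=0$, and hence $s_L(\Gamma+\Gamma')=0$. By Lemma \ref{lem:linear}, for large $B$ the allocation $0$ is smooth in $\Gamma+\Gamma'+B$ and supported by $L$. Threats are balanced by (\ref{eq:offset}) and Lemma \ref{lem:worth}(b). So BT gives $\omega+c_L(\Gamma')\in\Phi_L(\Gamma+\Gamma')$. By (\ref{eq:orth}) and Lemma \ref{lem:add}, $\omega\in\Phi_L(\Gamma)$.
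\end{proof}

From here on, $I$ denotes the scale with $\alpha=0$ and $\lambda_i=p_i$, under which virtual and actual payoffs coincide. Let $I^\delta$ be the same scale, except that $\lambda_1=\delta p_1$. A vector in $\R^N$ stands for the decision, or the allocation, that gives these payoffs regardless of types.

\begin{proof}[Proof of Proposition \ref{prop:imp}]
Suppose that $\Phi$ satisfies the four axioms. Since CA implies SA, Theorem \ref{thm:orth} applies. Let $x=(2,1,\dots,1)$ and $\Gamma=G(N,\{0,x\})$. Then $x$ is efficient and is the claim under $I^{1/2}$, so $x\in\Phi(\Gamma)$. For large $B\subset Z_I$, we have $0\in\Phi(G(N,B))$, and $x$ is smooth in $\Gamma+B$ and supported by $I$. By CA, $x\in\Phi(\Gamma+B)$. By Theorem \ref{thm:orth} and Lemma \ref{lem:limit}, $x=c_I(\Gamma+B)$. But this claim gives $(n+1)/n$ to every player, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
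Let $x\in M(\Gamma)$ and let $\omega\leq x+\varepsilon$ be a claim under $L$. By Lemma \ref{lem:linear}, $\omega$ is a smooth element of $M(\Gamma+B)$ for large $B$. So $M$ is smoothly generated. Now let $\Phi$ have the stated properties. By Theorem \ref{thm:orth}, $\Phi$ contains $M$ and has the same smooth elements. Every $x\in\Phi(\Gamma)$ therefore satisfies the hypothesis of EX for $M$, and so $x\in M(\Gamma)$.
\end{proof}

\section{}\label{app:indep}

For each of EX, RD, SA and BT, we give a solution that satisfies IR and the other three axioms but does not contain $M$. The first three examples apply to both theorems.

When EX is dropped, let $\Phi(\Gamma)$ consist of the efficient allocations that are claims under some scale. By Lemma \ref{lem:limit}, $\Phi$ agrees with $M$ at smooth allocations. The proof of Lemma \ref{lem:M} then shows that it satisfies RD, IR, SA and BT. Let $x=(1,0,\dots,0)$ and $\Gamma=G(N,\{0,x\})$. The claim under $I^\delta$ is $(1,\delta,\dots,\delta)/n$, so $x\in M(\Gamma)$. However, every claim has $\lambda_2\cdot\omega_2=s_L(\Gamma)/n>0$, so $x\notin\Phi(\Gamma)$.

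When RD is dropped, let $\Phi(\Gamma)$ consist of all efficient $x\geq0$ if for every $\varepsilon>0$ some claim is at most $\varepsilon$ in every coordinate, and let it be empty otherwise. IR is immediate, EX follows from Lemma \ref{lem:claims}(d), and BT follows from Lemma \ref{lem:worth}(b). By Lemma \ref{lem:limit}, a smooth $x$ lies in $\Phi(\Gamma)$ if and only if $x=0$ and $x\in M(\Gamma)$. So $\Phi$ inherits SA from $M$. It omits $x=(1,\dots,1)$, which is a smooth element of $M(G(N,\{0,x\})+B)$ for large $B\subset Z_I$.

When SA is dropped, let $\Phi(\Gamma):=\{x\in M(\Gamma):x\geq0\}$. This solution inherits EX, IR and BT from $M$. It also satisfies RD, since the allocation in that axiom is a claim as in Lemma \ref{lem:claims}(c) with $W_N\geq0$. Consider the game in which the only decision of each coalition pays $-1$ to its members. Its only feasible allocation is the claim under $I$, so it lies in $M$ but not in $\Phi$.

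When BT is dropped, let $\Phi$ equal $M$ on orthogonal games and be empty elsewhere. If $\Gamma'$ is orthogonal, then $\Gamma+\Gamma'$ is orthogonal if and only if $\Gamma$ is. So neither EX nor SA links the two classes of games, and the remaining axioms hold. If $\Gamma$ is not orthogonal, then neither is $\Gamma+B$, but $M(\Gamma+B)$ is non-empty for large $B$ by Lemmas \ref{lem:claims}(a) and \ref{lem:linear}.

Finally, the five axioms admit a solution that is strictly larger than $M$. Let $\Phi(\Gamma)$ consist of $M(\Gamma)$ and all feasible $x\geq0$ that are supported by both $I$ and $I^2$. The added allocations are not smooth, so SA holds, and RD, IR and BT are clear. In EX, one of the two kinds of $x'$ occurs for arbitrarily small $\varepsilon$. For the first kind, $x\in M(\Gamma)$. For the second kind, $x\geq0$, and both scales support $x$ because $s_L(\Gamma)\leq s_L(\Gamma')=\lambda\cdot x'$ for $L\in\{I,I^2\}$. Now let $x=(2n,0,\dots,0)$, $d=(1,\dots,1)$ and $\Gamma=G(N,\{0,x,d\})$. Then $x\in\Phi(\Gamma)$. Under any scale, $\E[W_N\mid t_2]\geq\E[V(d,t)\mid t_2]\geq L_2d_2(t_2)$, so every claim gives each type of Player 2 at least $1/n$. Hence $x\notin M(\Gamma)$.
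\end{appendices}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{3pt}
\noindent\hspace*{-1.5em}Aumann, R. J. (1985). An axiomatization of the non-transferable utility value. \textit{Econometrica}, 53, 599--612.

d'Aspremont, C., \& G\'erard-Varet, L.-A. (1979). Incentives and incomplete information. \textit{Journal of Public Economics}, 11, 25--45.

de Clippel, G. (2005). Values for cooperative games with incomplete information: An eloquent example. \textit{Games and Economic Behavior}, 53, 73--82.

Forges, F., \& Serrano, R. (2013). Cooperative games with incomplete information: Some open problems. \textit{International Game Theory Review}, 15(2).

Harsanyi, J. C. (1963). A simplified bargaining model for the $n$-person cooperative game. \textit{International Economic Review}, 4, 194--220.

Harsanyi, J. C., \& Selten, R. (1972). A generalized Nash solution for two-person bargaining games with incomplete information. \textit{Management Science}, 18(5), 80--106.

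Kalai, A., \& Kalai, E. (2013). Cooperation in strategic games revisited. \textit{Quarterly Journal of Economics}, 128, 917--966.

Kohlberg, E., \& Neyman, A. (2021). Cooperative strategic games. \textit{Theoretical Economics}, 16, 825--851.

Maschler, M., \& Owen, G. (1992). The consistent Shapley value for games without side payments. In R. Selten (Ed.), \textit{Rational Interaction} (pp. 5--12). Springer.

Myerson, R. B. (1983). Mechanism design by an informed principal. \textit{Econometrica}, 51, 1767--1797.

Myerson, R. B. (1984a). Two-person bargaining problems with incomplete information. \textit{Econometrica}, 52, 461--488.

Myerson, R. B. (1984b). Cooperative games with incomplete information. \textit{International Journal of Game Theory}, 13, 69--96.

Nash, J. F. (1950). The bargaining problem. \textit{Econometrica}, 18, 155--162.

Nash, J. F. (1953). Two-person cooperative games. \textit{Econometrica}, 21, 128--140.

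Salamanca, A. (2020). A generalization of the Harsanyi NTU value to games with incomplete information. \textit{International Journal of Game Theory}, 49, 195--225.

Salamanca, A. (2023). Conditional random dictatorship and the value of a Bayesian cooperative game. Working paper, SSRN 4375032.

Shapley, L. S. (1953). A value for $n$-person games. In H. W. Kuhn \& A. W. Tucker (Eds.), \textit{Contributions to the Theory of Games II} (pp. 307--317). Princeton University Press.

Shapley, L. S. (1969). Utility comparison and the theory of games. In \textit{La D\'ecision} (pp. 251--263). \'Editions du CNRS.
\par
\endgroup

\end{document}
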